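# The integrability threshold for the commutation of rough flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Talamini proved that two bounded $W^{1,2}_{loc}$ vector fields with bounded divergence and zero Lie bracket have commuting flows, and that this fails in $W^{1,p}_{loc}$ for $p<2$. We locate the threshold exactly. For $W^{1,1}_{loc}$ fields with zero bracket, the flows at times $t,s$ commute outside a set of measure at most $C\,ts\,\Theta^2$, where $\Theta$ is the logarithmic rate of divergence of the $L^{2,1}$ norm of the gradients. Conversely, in dimension $d\ge 8$ every integrability profile with $\Theta>0$ admits a Hölder continuous, divergence free counterexample. In the positive result the fields need not be locally bounded, and their divergences need only lie in $L^{2,1}_{loc}$, provided the flows exist. For divergence free fields in the plane the threshold is different, and we determine it too.

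## 1. Introduction

Let $X\in W^{1,1}_{loc}(\mathbb R^d)$, $d\ge2$. A *Regular Lagrangian Flow* of $X$ is a Borel family of maps $\Phi_X^t$, $t\in\mathbb R$, with three properties. For a.e. $x$, the curve $t\mapsto\Phi_X^t(x)$ is an absolutely continuous integral curve of $X$ issuing from $x$. The group law $\Phi_X^{t+t'}=\Phi_X^t\circ\Phi_X^{t'}$ holds a.e. Finally, for each $T$ there is $L$ with
$$(\Phi_X^t)_\sharp\mathcal L^d\le L\,\mathcal L^d\qquad\text{for }|t|\le T.\tag{1.1}$$
Such a flow exists and is unique when $X$ and $\operatorname{div}X$ are bounded [DL, A]. For smooth fields, the condition
$$[X,Y]:=DX\,Y-DY\,X=0\tag{1.2}$$
is equivalent to $\Phi_X^t\circ\Phi_Y^s=\Phi_Y^s\circ\Phi_X^t$. We ask how integrable $DX$ and $DY$ must be for (1.2), assumed almost everywhere, to imply commutation.

The implication is known in the following cases.

1. Both fields are Lipschitz [RS], or log-Lipschitz with a distributional bracket [Y].
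2. One flow has a locally bounded weak derivative along the other field [CT].
3. One field is Lipschitz and the other is Sobolev [RST].
4. The fields are planar, bounded, continuous and Sobolev, with bounded divergence [RZ].
5. Both fields are in $W^{1,2}_{loc}\cap L^\infty$, with bounded divergence. This is the theorem of Bianchini and Talamini [BT], and it is our starting point.

The paper [BT] also gives a planar counterexample with $|DX|+|DY|\sim|x|^{-1}$, going back to Nelson [N].

For an integrable function $f$, let $f^*$ be the decreasing rearrangement of $|f|$, and let $f^{**}(\tau)=\frac1\tau\int_0^\tau f^*$. The Lorentz space $L^{2,1}$ has norm $\|f\|_{2,1}=\int_0^\infty f^*(\tau)\tau^{-1/2}d\tau$. Define
$$\Theta(f):=\liminf_{\delta\to0}\frac1{\log(1/\delta)}\int_\delta^1 f^{**}(\tau)\,\frac{d\tau}{\sqrt\tau}.$$
In place of boundedness we assume only that, for some $C_0,R_0$,
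$$|X(x)|+|Y(x)|\le C_0|x|\qquad\text{for a.e. }|x|\ge R_0.\tag{1.3}$$
Our main result consists of the next two theorems.

**Theorem 1.1.** *Let $X,Y\in W^{1,1}_{loc}(\mathbb R^d)$ satisfy (1.3) and admit Regular Lagrangian Flows. Assume that $\operatorname{div}X,\operatorname{div}Y\in L^{2,1}_{loc}$ and that $[X,Y]=0$ a.e. Then for all $r,t,s>0$,*
$$\big|\{x\in B_r:\ \Phi_X^t\circ\Phi_Y^s(x)\ne\Phi_Y^s\circ\Phi_X^t(x)\}\big|\le C(d,L)\,ts\;\Theta\big((|DX|+|DY|)\mathbf 1_{B_{R+3}}\big)^2.\tag{1.4}$$
*Here $L$ is a constant in (1.1) for $\Phi_X^{t'}$ and $\Phi_Y^{s'}$, $|t'|\le t$, $|s'|\le s$, and $R\ge R_0$ is such that the maps $\Phi_X^{t'}\circ\Phi_Y^{s'}$ send a.e. point of $B_r$ into $B_R$. In particular, the flows commute if $\Theta((|DX|+|DY|)\mathbf 1_B)=0$ for every ball $B$.*

**Theorem 1.2.** *Let $d\ge8$ and $0<\alpha<1$, and let $F\in L^1(0,1)$ be any function with $\Theta(F)>0$. There are bounded, divergence free fields $X,Y\in C^\alpha\cap W^{1,1}_{loc}(\mathbb R^d)$ with $[X,Y]=0$ a.e. and*
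$$\big((|DX|+|DY|)\mathbf 1_B\big)^{**}\le C_B\,F^{**}\quad\text{on }(0,1),\text{ for every ball }B,\tag{1.5}$$
*whose flows fail to commute on a nonempty open set.*

Let $E$ be a rearrangement invariant Banach function space. Such a space contains $f$ whenever $f^{**}\le F^{**}$ and $F\in E$ [BS, Ch. 2]. So, for bounded fields with bounded divergence in dimension $d\ge8$, **the hypotheses $DX,DY\in E_{loc}$ and $[X,Y]=0$ force commutation if and only if $\Theta$ vanishes on $E$.**

### 1.1. Consequences

**Corollary 1.3.** *Under the assumptions of Theorem 1.1, the flows commute in each of the following cases.*

* (a) *$\liminf_{p\uparrow2}\,(2-p)\int_B(|DX|+|DY|)^p=0$ for every ball $B$. This holds if $|DX|^2/\log(e+|DX|)$ and $|DY|^2/\log(e+|DY|)$ are locally integrable.*
* (b) *$DX\in L^{2,q}_{loc}$ for some $q<\infty$, and $DY\in L^{2,\infty}_{loc}$.*

*Moreover, if $p>2$, then two $W^{1,p}_{loc}$ fields that satisfy (1.2) and (1.3) and admit Regular Lagrangian Flows have commuting flows, with no assumption on their divergences.*

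Both (a) and (b) contain the commutation theorem of [BT]. The quantity in (a) comes from the study of Jacobians by Iwaniec and Sbordone [IS].

Estimate (1.4) is sharp up to the constant. In the planar example of [BT], the non-commutation set has measure exactly $ts$, and $0<\Theta<\infty$. Multiplying both fields by $c$ multiplies both this measure and $\Theta^2$ by $c^2$.

### 1.2. The method

From [BT] we take the splitting of a commutator into $4^k$ smaller ones, and the use of a Lipschitz truncation at the last scale. That proof discards a bad set at every scale, and square integrability makes the measures of these sets summable.

We instead sum, over the scales, the largest stretching that occurs at each scale, and discard a single set. This is a chaining argument, and it produces the $L^{2,1}$ norm. The error at the last scale is exponentially small in $k$, so the sum may be as large as a small multiple of $k$. The same chaining estimate, with a stopping time, controls the compression of long products of flows. This replaces the bound on the divergence.

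### 1.3. The regime $\Theta>0$

A profile with $\Theta(F)>0$ can be much smaller than $\tau^{-1/2}$ over long ranges of scales. The planar example has a gradient of critical size at every scale, so it cannot prove Theorem 1.2.

We use fields that project onto $e_1,e_2$ and have holonomy in the remaining variables, as does the non-Sobolev example of [RST]. The holonomy is contracted at the scales where $F$ is large. The contraction combines an Anosov flow with a higher dimensional version of the Peano snake of Alberti, Crippa and Mazzucato [ACM].

### 1.4. Low dimensions

Some restriction on $d$ is necessary in Theorem 1.2.

**Theorem 1.4.** *Let $X,Y\in W^{1,1}_{loc}(\mathbb R^2)\cap L^\infty$ be divergence free, with $[X,Y]=0$ a.e. If $\liminf_{\tau\to0}\sqrt\tau\,(|DX|\mathbf 1_B)^{**}(\tau)=0$ for every ball $B$, then the flows commute.*

Together with the example of [BT], this shows that the exact planar threshold is $\liminf\sqrt\tau F^{**}(\tau)=0$. This condition is strictly weaker than $\Theta(F)=0$. Take $F=\sum_i\tau_i^{-3/4}\mathbf 1_{(0,\tau_i)}$, with $\tau_1=1/2$ and $\tau_{i+1}=\tau_i^8$. Then $\Theta(F)=\infty$, while $\sqrt\tau F^{**}(\tau)\to0$ along $\tau=\tau_i^2$.

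We leave two questions open: whether Theorem 1.2 holds for $3\le d\le7$, and whether the condition on the divergences can be dropped for $W^{1,2}$ fields.

## 2. Estimates for short times

In Sections 2 and 3, $X,Y,R,L$ are as in Theorem 1.1. Fix $\chi\in C_c^\infty(B_{R+3};[0,1])$ equal to $1$ on $B_{R+2}$, and put
$$f:=|D(\chi X)|+|D(\chi Y)|,\qquad\gamma:=\frac1{d+1}.$$
By (1.3), the fields are bounded on the support of $\nabla\chi$. Since $f\mapsto f^{**}$ is subadditive,
$$\Theta(f)\le\Theta\big((|DX|+|DY|)\mathbf 1_{B_{R+3}}\big),\tag{2.1}$$
and we may assume that this quantity is finite. Constants $C$ depend only on $d$ and $L$. Constants $C'$ may also depend on the $W^{1,1}$ norms of $\chi X$ and $\chi Y$.

### 2.1. Truncation of unbounded fields

Let $g$ be the Hardy–Littlewood maximal function of $f$. We use the standard bounds $g^*\le Cf^{**}$ and
$$|(\chi X)(x)-(\chi X)(y)|\le C(g(x)+g(y))|x-y|\tag{2.2}$$
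for $x,y$ outside a null set, and likewise for $Y$; see [BS, Ch. 3] and [S, CDL].

For $\Lambda\ge1$ set
$$U:=\{g>\Lambda\},\qquad g_\Lambda:=\min(g,\Lambda),\qquad N_\Lambda:=\|g_\Lambda\|_{2,1}.$$
By (2.2), there are $C\Lambda$-Lipschitz fields $X_\Lambda,Y_\Lambda$ equal to $\chi X,\chi Y$ a.e. outside $U$. Put
$$\omega_\Lambda:=|\chi X-X_\Lambda|+|\chi Y-Y_\Lambda|.$$

**Lemma 2.1.** *We have*
$$\liminf_{\Lambda\to\infty}\frac{N_\Lambda}{\log\Lambda}\le C\,\Theta(f),\tag{2.3}$$
$$\|X_\Lambda\|_\infty+\|Y_\Lambda\|_\infty\le C'\Lambda^{1-\gamma},\tag{2.4}$$
$$\Lambda\|\omega_\Lambda\|_{L^1}+\|[X_\Lambda,Y_\Lambda]\|_{L^1(B_{R+2})}\le C'\Lambda^{-\gamma}N_\Lambda^2.\tag{2.5}$$

*Proof.* Since $g_\Lambda^*\le\min(\Lambda,Cf^{**})$,
$$N_\Lambda\le2+C\int_{\Lambda^{-2}}^1f^{**}(\tau)\frac{d\tau}{\sqrt\tau}+C\|f\|_{L^1}.$$
This gives (2.3).

The set $U$ is open and bounded. The weak type inequality and the identity $g_\Lambda^*=\Lambda$ on $(0,|U|)$ give
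$$|U|\le C'/\Lambda,\qquad 4\Lambda^2|U|\le N_\Lambda^2.\tag{2.6}$$
Each Whitney cube of $U$ lies in a ball of comparable size centred at a point where $g\le\Lambda$. Hence $\int_Uf\le C\Lambda|U|$. The fields $\chi X-X_\Lambda$ and $\chi Y-Y_\Lambda$ vanish a.e. outside $U$, and so do their gradients. By the Hölder and Sobolev inequalities,
$$\|\omega_\Lambda\|_{L^1}\le C|U|^{1/d}\int_U(f+\Lambda)\le C'\Lambda^{1-1/d}|U|.$$
With (2.6), this bounds the first term of (2.5). It also shows that $\|X_\Lambda\|_{L^1}+\|Y_\Lambda\|_{L^1}\le C'$.

A $C\Lambda$-Lipschitz function whose modulus reaches the value $H$ has $L^1$ norm at least $H^{d+1}/(C\Lambda^d)$. This proves (2.4).

Finally, $[X_\Lambda,Y_\Lambda]=[X,Y]=0$ a.e. in $B_{R+2}\setminus U$, and $|[X_\Lambda,Y_\Lambda]|\le C'\Lambda^{2-\gamma}$ in $U$. Using (2.6) again, we obtain (2.5). ∎

### 2.2. Stretching and compression along paths

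A *word* $W$ is a finite composition of maps $\Phi_X^a$ and $\Phi_Y^b$ with $a,b\ge0$. Its *duration* is the sum of these times. A word determines a path from $x$ to $W(x)$, and we write $I_W\phi(x)$ for the time integral of a function $\phi$ along this path. Preimages of null sets under words are null, so exceptional null sets cause no difficulty.

The first lemma is a truncated form of the estimate of Crippa and De Lellis [CDL].

**Lemma 2.2.** *For $x,y$ outside a null set, if the paths of $W$ from $x$ and from $y$ stay in $B_{R+2}$, then*
$$|W(x)-W(y)|\le e^{C(I_Wg_\Lambda(x)+I_Wg_\Lambda(y))}\big(|x-y|+I_W\omega_\Lambda(x)+I_W\omega_\Lambda(y)\big).$$

*Proof.* In $B_{R+2}$, outside a null set,
$$|X(x)-X(y)|\le C(g_\Lambda(x)+g_\Lambda(y))|x-y|+\omega_\Lambda(x)+\omega_\Lambda(y).$$
If $x,y\notin U$, this follows from (2.2). Otherwise $g_\Lambda(x)+g_\Lambda(y)\ge\Lambda$, and it follows from the Lipschitz bound on $X_\Lambda$. The same inequality holds for $Y$, and Gronwall's lemma concludes. ∎

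**Lemma 2.3.** *If $I_W(|\operatorname{div}X|+|\operatorname{div}Y|)\le1$ on a set $S$, then $W_\sharp(\mathbf 1_S\mathcal L^d)\le3\mathcal L^d$.*

*Proof.* Let $\rho_a$ be the density of $(\Phi_X^a)_\sharp\mathcal L^d$. It solves the continuity equation, and $L^{-1}\le\rho_a\le L$ by (1.1) and the group law. Its spatial mollification $\rho^\varepsilon$ is $C^1$ and satisfies
$$\partial_a\rho^\varepsilon+X\cdot\nabla\rho^\varepsilon+\rho^\varepsilon\operatorname{div}X=r_\varepsilon.$$
Here $r_\varepsilon\to0$ in $L^1_{loc}$ by the commutator lemma [DL, Lemma II.1], which requires only $X\in W^{1,1}_{loc}$ and $\rho\in L^\infty$. Differentiate $\log\rho^\varepsilon$ along the flow and let $\varepsilon\to0$, using (1.1) and (1.3). This gives
$$\rho_a(\Phi_X^a(x))=\exp\Big(-\int_0^a\operatorname{div}X(\Phi_X^\tau(x))\,d\tau\Big)\quad\text{for a.e. }x.$$
The same formula holds for $Y$. The flow maps are invertible up to null sets, so these densities multiply along a word. On $S$ their product is at most $e$. ∎

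### 2.3. The commutator at the smallest scale

**Proposition 2.4.** *Let $\Lambda$ be large and let $0<a,b\le1/\Lambda$. Let $K$ be the set of points whose paths under both $\Phi_X^a\circ\Phi_Y^b$ and $\Phi_Y^b\circ\Phi_X^a$ stay in $B_{R+1}$. Then*
$$\int_K|\Phi_X^a\circ\Phi_Y^b-\Phi_Y^b\circ\Phi_X^a|\,dx\le C'\Lambda^{-2-\gamma}N_\Lambda^2.$$

*Proof.* We follow [BT, Section 2]. Let $W$ be either word, and let $W_\Lambda$ be the same word formed with $X_\Lambda,Y_\Lambda$. Gronwall's lemma gives $|W-W_\Lambda|\le C\,I_W\omega_\Lambda$ on $K$. By (1.1),
$$\int_K|W-W_\Lambda|\le C\Lambda^{-1}\|\omega_\Lambda\|_{L^1}.$$

For smooth fields $Z,Z'$, differentiating $\Phi_{Z'}^{b-\sigma}\circ\Phi_Z^a\circ\Phi_{Z'}^\sigma$ in $\sigma$ leads to the identity
$$\Phi_Z^a\circ\Phi_{Z'}^b-\Phi_{Z'}^b\circ\Phi_Z^a=\int_0^b\!\!\int_0^a\Big(D(\Phi_{Z'}^{b-\sigma}\circ\Phi_Z^{a-\tau})\,[Z,Z']\Big)\circ\Phi_Z^\tau\circ\Phi_{Z'}^\sigma\,d\tau\,d\sigma.$$
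Apply it to mollifications of $X_\Lambda,Y_\Lambda$. For times up to $1/\Lambda$, the differentials and compression constants of their flows are at most $C$. By (2.4), these flows move points by less than $1/4$ when $\Lambda$ is large. The brackets of the mollifications converge in $L^1_{loc}$, so
$$\int_{B_{R+1}}|\Phi_{X_\Lambda}^a\circ\Phi_{Y_\Lambda}^b-\Phi_{Y_\Lambda}^b\circ\Phi_{X_\Lambda}^a|\le C\Lambda^{-2}\|[X_\Lambda,Y_\Lambda]\|_{L^1(B_{R+2})}.$$
The claim now follows from (2.5). ∎

## 3. The measure of the non-commutation set

The main step is an asymptotic form of (1.4) for small times.

**Proposition 3.1.** *As $h\to0$, uniformly for $0<a,b\le h$,*
$$\big|\{x\in B_R:\Phi_X^a\circ\Phi_Y^b(x)\ne\Phi_Y^b\circ\Phi_X^a(x)\}\big|\le Ch^2\big(\Theta(f)^2+o(1)\big).$$

*Proof.* Every path below is part of a path that starts in $B_R$ and has duration at most $4h$. By (1.3), for small $h$ all these paths stay in $B_{R+1}$.

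**1. Decomposition.** Put
$$\mathsf A_j=\Phi_X^{a/2^j},\qquad\mathsf B_j=\Phi_Y^{b/2^j},\qquad\Gamma_j=|\mathsf A_j\mathsf B_j-\mathsf B_j\mathsf A_j|.$$
Dropping the index $j\ge1$, consider the five words
$$\mathsf{AABB},\quad\mathsf{ABAB},\quad\mathsf{ABBA},\quad\mathsf{BABA},\quad\mathsf{BBAA}.$$
The first is $\mathsf A_{j-1}\mathsf B_{j-1}$ and the last is $\mathsf B_{j-1}\mathsf A_{j-1}$. Consecutive words have the form $W'\mathsf{AB}W''$ and $W'\mathsf{BA}W''$, where
$$(W',W'')=(\mathsf A,\mathsf B),\quad(\mathsf{AB},\mathrm{Id}),\quad(\mathrm{Id},\mathsf{BA}),\quad(\mathsf B,\mathsf A).$$
Let $I_j\phi$ be the sum of $I_W\phi$ over the five words. Lemma 2.2, applied to each $W'$, gives
$$\Gamma_{j-1}\le e^{CI_jg_\Lambda}\Big(\sum_{W''}\Gamma_j\circ W''+4I_j\omega_\Lambda\Big).\tag{3.1}$$

Let $\mathcal W_0=\{\mathrm{Id}\}$. Let $\mathcal W_j$ be the list of the $4^j$ words $W''\circ W$, where $W\in\mathcal W_{j-1}$ and $W''$ is one of the four right factors at level $j$. For $\phi\ge0$ define
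$$\lambda_j[\phi](x):=\max_{W\in\mathcal W_{j-1}}I_j\phi(W(x)).$$
Compose (3.1) with each $W\in\mathcal W_{j-1}$, sum over $W$, and iterate in $j$. For every $k$ we obtain, a.e. in $B_R$,
$$\Gamma_0\le\exp\Big(C\sum_{j=1}^k\lambda_j[g_\Lambda]\Big)\,\mathcal E_k,\tag{3.2}$$
where
$$\mathcal E_k:=\sum_{W\in\mathcal W_k}\Gamma_k\circ W+4\sum_{j=1}^k\sum_{W\in\mathcal W_{j-1}}(I_j\omega_\Lambda)\circ W.$$

**2. Chaining.** Let $q=(|\operatorname{div}X|+|\operatorname{div}Y|)\mathbf 1_{B_{R+1}}$, and set
$$\mathcal G_j:=\Big\{x\in B_R:\sum_{i=1}^j\lambda_i[q](x)\le1\Big\},\qquad\mathcal G:=\bigcap_{j\ge0}\mathcal G_j.$$
The path of each right factor is an initial part of the path of one of the five words. Hence $I_Wq\le1$ on $\mathcal G_j$ for $W\in\mathcal W_j$. By Lemma 2.3,
$$W_\sharp(\mathbf 1_{\mathcal G_j}\mathcal L^d)\le3\mathcal L^d\qquad\text{for }W\in\mathcal W_j.\tag{3.3}$$

We claim that for every $\phi\ge0$ and every $S\subset B_R$ of measure $m$,
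$$\sum_{j\ge1}\int_{S\cap\mathcal G_{j-1}}\lambda_j[\phi]\,dx\le Ch\sqrt m\int_0^m\phi^*(\tau)\frac{d\tau}{\sqrt\tau}.\tag{3.4}$$
Partition $S\cap\mathcal G_{j-1}$ into sets $S_W$, $W\in\mathcal W_{j-1}$, according to which word attains the maximum. Follow the points of $W(S_W)$ along one of the five paths up to a given time. By (3.3) and (1.1), the resulting image of $\mathbf 1_{S_W}\mathcal L^d$ has mass $|S_W|$ and density at most $3L^4$. The integral of $\phi$ against it is therefore at most $C\int_0^{|S_W|}\phi^*$.

The five paths have total duration at most $20h2^{-j}$. Since $m\mapsto\int_0^m\phi^*$ is concave,
$$\int_{S\cap\mathcal G_{j-1}}\lambda_j[\phi]\le Ch2^{-j}\sum_{W\in\mathcal W_{j-1}}\int_0^{|S_W|}\phi^*\le Ch\,2^j\int_0^{4^{-j}m}\phi^*.$$
Now (3.4) follows from $\sum_{j\ge1}2^j\mathbf 1_{\{\tau<4^{-j}m\}}\le2\sqrt{m/\tau}\,\mathbf 1_{\{\tau<m\}}$.

**3. The set of large compression.** Take $S=B_R\setminus\mathcal G$. On this set $\sum_j\mathbf 1_{\mathcal G_{j-1}}\lambda_j[q]>1$. By (3.4), its measure $m$ satisfies
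$$\sqrt m\le Ch\int_0^mq^*(\tau)\frac{d\tau}{\sqrt\tau}.$$
Since $q\in L^{2,1}$, this first gives $m=O(h^2)$. The integral then tends to zero with $h$, and so
$$|B_R\setminus\mathcal G|=o(h^2),\tag{3.5}$$
uniformly in $a,b$.

**4. Conclusion.** Fix $h,a,b$. For large $\Lambda$, choose $k$ with $h\Lambda\le2^k<2h\Lambda$. Let $S\subset\mathcal G$ be the set where the exponential in (3.2) exceeds $\Lambda^{\gamma/4}$. By (3.4) with $\phi=g_\Lambda$,
$$|S|\le Ch^2\frac{N_\Lambda^2}{(\log\Lambda)^2}.$$
By (3.3), Proposition 2.4 and (2.5),
$$\int_{\mathcal G}\mathcal E_k\le C'4^k\Lambda^{-2-\gamma}N_\Lambda^2+Ch\sum_{j=1}^k2^j\|\omega_\Lambda\|_{L^1}\le C'h^2\Lambda^{-\gamma}N_\Lambda^2.$$
Apply Chebyshev's inequality to $\mathcal E_k$ at the level $\Lambda^{-\gamma/2}$. Then (3.2) yields
$$\big|\{x\in\mathcal G:\Gamma_0>\Lambda^{-\gamma/4}\}\big|\le Ch^2\frac{N_\Lambda^2}{(\log\Lambda)^2}+C'h^2\Lambda^{-\gamma/2}N_\Lambda^2.$$
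Let $\Lambda\to\infty$ along a sequence realizing the lower limit in (2.3). The last term tends to zero, and hence
$$|\{x\in\mathcal G:\Gamma_0>0\}|\le Ch^2\Theta(f)^2.$$
Together with (3.5), this proves the proposition. ∎

*Proof of Theorem 1.1.* For small $h$ put
$$n_1=\lceil t/h\rceil,\qquad n_2=\lceil s/h\rceil,\qquad\mathsf A=\Phi_X^{t/n_1},\qquad\mathsf B=\Phi_Y^{s/n_2}.$$
Suppose that $\mathsf{AB}=\mathsf{BA}$ at all the points $\mathsf A^i\mathsf B^jx$ with $0\le i<n_1$ and $0\le j<n_2$. Induction on $i$ gives $\mathsf{BA}^i\mathsf B^jx=\mathsf A^i\mathsf B^{j+1}x$ for $i\le n_1$. Induction on $j$ then gives $\mathsf B^{n_2}\mathsf A^{n_1}x=\mathsf A^{n_1}\mathsf B^{n_2}x$.

By the group law, each map $\mathsf A^i\mathsf B^j$ has compression at most $L^2$ and sends a.e. point of $B_r$ into $B_R$. By Proposition 3.1, the left side of (1.4) is therefore at most
$$CL^2n_1n_2h^2\big(\Theta(f)^2+o(1)\big).$$
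Let $h\to0$ and use (2.1). ∎

*Proof of Corollary 1.3.* (a) Let $\phi=(|DX|+|DY|)\mathbf 1_B$, $3/2<p<2$ and $\delta=e^{-1/(2-p)}$. On $(\delta,1)$ we have $\tau^{-p'/2}\le e/\tau$. By the Hölder and Hardy inequalities,
$$\frac1{\log(1/\delta)}\int_\delta^1\phi^{**}\frac{d\tau}{\sqrt\tau}\le C\Big((2-p)\int\phi^p\Big)^{1/p}.$$
Hence $\Theta(\phi)=0$. The second assertion of (a) follows by dominated convergence, because $(2-p)\phi^p\le\phi^2/\log\phi$ where $\phi\ge e$.

(b) Apply (1.4) to $cX$ and $c^{-1}Y$ at the times $t/c$ and $cs$. The flow maps, $R$, $L$ and the product of the times are unchanged. With $B=B_{R+3}$, the function $\sqrt\tau(|DX|\mathbf 1_B)^{**}$ tends to zero as $\tau\to0$, and $\sqrt\tau(|DY|\mathbf 1_B)^{**}$ is bounded. So the right side of (1.4) is $O(c^{-2})$. Let $c\to\infty$.

The last statement follows from (a), since $L^p_{loc}\subset L^{2,1}_{loc}$ for $p>2$. ∎

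## 4. Non-commutativity for $\Theta>0$

The counterexample rests on an incompressible flow that has bounded gradient and exponentially small velocity, and that contracts a transported field exponentially in $C^1$.

**Proposition 4.1.** *There are divergence free fields $v_u,w_u\in C_c^\infty(\mathbb R^6)$, smooth in $(u,z)\in[0,\infty)\times\mathbb R^6$, such that $w_0\not\equiv0$ and*
$$\partial_uw_u=[v_u,w_u],\tag{4.1}$$
$$|Dv_u|\le C,\qquad|v_u|+|\partial_uv_u|+|w_u|+|Dw_u|+|\partial_uw_u|\le Ce^{-u}.\tag{4.2}$$

We will use the following *normalization* several times. Suppose that an embedding, defined near $\{\eta=0\}$ in variables $(\xi,\eta)$, has Jacobian $J>0$. Replace $\eta_1$ by the function $\beta(\xi,\eta)$ defined by
$$\int_0^\beta J(\xi,\sigma,\eta_2,\dots)\,d\sigma=\eta_1.$$
The new embedding has Jacobian $1$ near $\{\eta=0\}$. This operation is smooth in parameters, and it changes nothing for those $\xi$ at which $J(\xi,\cdot)\equiv1$.

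### 4.1. A contracted field

**Lemma 4.2.** *In any ball of $\mathbb R^5$ there are smooth, compactly supported, divergence free fields $v^0,w^0$ with $w^0\not\equiv0$ and $[v^0,w^0]=-w^0$.*

*Proof.* Let $A=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, and let $\mathbf s$ be an eigenvector with eigenvalue $e^{-\sigma_0}<1$. Let $M$ be the quotient of $\mathbb T^2\times\mathbb R$ by the map $(p,\sigma)\mapsto(Ap,\sigma-\sigma_0)$. The fields $\partial_\sigma$ and $e^\sigma\mathbf s$ descend to $M$ and preserve $dp\,d\sigma$. They satisfy $[\partial_\sigma,e^\sigma\mathbf s]=-e^\sigma\mathbf s$.

Every closed orientable $3$-manifold embeds smoothly in $\mathbb R^5$ [H1]. The normal bundle of such an embedding is an oriented plane bundle with zero Euler class [MS, §11], so it is trivial. Thus a neighbourhood of $M$ is diffeomorphic to $M\times D$, with $D$ a disc. After normalization, Lebesgue measure on it is the product measure.

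Take $\psi_0,\psi_1\in C_c^\infty(D)$ with $\psi_0\not\equiv0$ and $\psi_1=1$ on $\operatorname{supp}\psi_0$. Set $v^0=\psi_1\partial_\sigma$ and $w^0=\psi_0e^\sigma\mathbf s$. Pushing forward by a dilation and a translation puts the supports in the given ball. ∎

### 4.2. Pipes

Let $Q=[-\frac12,\frac12]^6$, and write $(\xi,\eta)\in\mathbb R\times\mathbb R^5$. For each $\nu\in\{\pm e_1,\dots,\pm e_6\}$, fix a linear isometry $O_\nu:\mathbb R^5\to\nu^\perp$ such that $(\xi,\eta)\mapsto\xi\nu+O_\nu\eta$ preserves orientation.

Let $\nu'\ne-\nu$ and $a\ge1$. A *pipe* of type $(\nu,\nu')$ and ratio $a$ is the germ along $[0,1]\times\{0\}$ of an orientation preserving smooth embedding $P:[0,1]\times\mathbb R^5\to Q$ which sends $\{0<\xi<1\}$ into the interior of $Q$ and satisfies
$$P(\xi,\eta)=\begin{cases}-\frac12\nu+a^5\xi\,\nu+a^{-1}O_\nu\eta&\text{near }\xi=0,\\[2pt]\ \ \frac12\nu'+a^5(\xi-1)\nu'+a^{-1}O_{\nu'}\eta&\text{near }\xi=1.\end{cases}\tag{4.3}$$

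Fix a smooth noncontractible loop $T$ in $SO(5)$, equal to the identity near $0$ and $1$. The *twist* of $P$ is $P(\xi,T(\xi)\eta)$. For each type, choose one pipe with ratio $1$ and Jacobian $1$. These finitely many pipes and their twists are the *tiles*.

Given a tile $P$ of type $(\nu,\nu')$, divide $Q$ into $5^6$ equal cubes. Order them in a chain in which consecutive cubes share a face, the first cube contains $-\nu/2$, and the last contains $\nu'/2$. Let $c_i$, $0\le i<5^6$, be the centres. For each $i$, choose a tile $P^{(i)}$ whose type records the directions in which the chain enters and leaves the $i$-th cube. Then
$$P'(\xi,\eta):=c_i+\tfrac15P^{(i)}(5^6\xi-i,\eta),\qquad i\le5^6\xi\le i+1,$$
is a pipe of type $(\nu,\nu')$ with ratio $5$ and Jacobian $1$. We call it a *refinement* of $P$.

**Lemma 4.3.** *Every tile $P$ has a refinement $P'$ to which it is joined by a smooth family of pipes $P_u$, $0\le u\le1$, with Jacobian $1$. The family is constant near $u=0$ and $u=1$, and its ratio $a(u)$ does not depend on $P$.*

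*Proof.* **1. The chains exist.** In the grid $\{1,\dots,5\}^2$, start at $(1,3)$, and let $\mathsf{N,S,E,W}$ denote unit steps. The paths
$$\mathsf{S^2E\,N^3W\,N\,E^2S^4E^2N\,W\,N^3E\,S^2},\qquad\mathsf{S^2E\,N^3W\,N\,E^4S\,W^2S\,E^2S^2W\,N\,W\,S}$$
visit every vertex once, and end at $(5,3)$ and $(3,1)$ respectively. By symmetry, this settles all types in dimension two.

To add a dimension, take the product of a chain with $\{1,\dots,5\}$. Cut it into consecutive $5\times5$ blocks, and cross each block by the first path. Both endpoints of the new chain have new coordinate $3$, as required.

**2. The deformation.** Choose a fixed smooth function $a(u)$ that goes from $1$ to $5$ during $[0,\frac12]$ and is constant afterwards. Reparametrizing $\xi$ and dilating $\eta$, we deform $P$ through pipes of ratio $a(u)$ to a pipe of ratio $5$.

Its core arc $\{\eta=0\}$ now agrees near the ends with that of a refinement $P'$. The two arcs are homotopic relative to these end portions. By general position in dimension $6$, the homotopy can be chosen to be an isotopy. It extends to an ambient isotopy supported in the interior of $Q$ [H2, Ch. 8]. So we may assume that the two pipes have the same core.

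They then differ by a germ of diffeomorphism that fixes $\{\eta=0\}$ and is the identity near the ends. Conjugate it by $(\xi,\eta)\mapsto(\xi,\sigma\eta)$ and let $\sigma\to0$. This deforms it smoothly to a map $(\xi,\eta)\mapsto(\xi,G(\xi)\eta)$, where $G$ is a loop in $GL^+(5)$.

Now $\pi_1(GL^+(5))=\mathbb Z/2$, and replacing $P^{(0)}$ by the other tile of the same type changes the class of $G$. So for one choice of $P'$ the loop is contractible, and the deformation can be completed. Make the family constant near $u=0,1$ and normalize its Jacobian. The normalization preserves $P$, $P'$ and (4.3). ∎

*Proof of Proposition 4.1.* Choose a ball $D=\{|\eta|<\rho\}$ so small that the finitely many families of Lemma 4.3 have all the stated properties on $[0,1]\times\overline D$. Take $v^0,w^0$ from Lemma 4.2, supported in $\{|\eta|<\rho/2\}$. We regard them as fields on $\mathcal T=(\mathbb R/4\mathbb Z)\times D$ that are independent of $\xi$ and have no $\xi$-component.

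**1. The tube.** Place tiles in a closed chain of four unit cubes. They form an embedding $E_0:\mathcal T\to\mathbb R^6$. Suppose that $E_k$ runs through distinct grid cubes of side $5^{-k}$, and that in each of them it has the form $c+5^{-k}P(5^{6k}\xi-i,\eta)$ for a tile $P$. On the same range of $\xi$, put
$$E_u(\xi,\eta):=c+5^{-k}P_{u-k}(5^{6k}\xi-i,\eta),\qquad k\le u\le k+1.$$
The pieces match by (4.3), and $E_{k+1}$ again has the required form. By induction we obtain a smooth family of embeddings $E_u$ with Jacobian $1$. In particular, $V_u:=(DE_u)^{-1}\partial_uE_u$ is divergence free on $\mathcal T$.

**2. The fields.** The $5$-form $\Omega_u=\iota_{V_u}(d\xi\wedge d\eta)$ is closed, and its pullback to $\{\eta=0\}$ vanishes. Hence $\Omega_u=d\mathcal H\Omega_u$, where $\mathcal H$ is the Poincaré homotopy operator of the contraction $(\xi,\eta)\mapsto(\xi,\sigma\eta)$.

Take $\psi\in C_c^\infty(D)$ equal to $1$ for $|\eta|\le\rho/2$. The form $d(\psi\mathcal H\Omega_u)$ corresponds to a compactly supported, divergence free field $\widetilde V_u$, which equals $V_u$ for $|\eta|<\rho/2$. Define
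$$v_u:=(E_u)_*(\widetilde V_u+v^0),\qquad w_u:=e^{-u}(E_u)_*w^0,$$
extended by zero. Both fields are smooth and divergence free. Since $\partial_u(E_u)_*w^0=(E_u)_*[V_u,w^0]$,
$$\partial_uw_u=e^{-u}(E_u)_*\big([\widetilde V_u,w^0]-w^0\big)=e^{-u}(E_u)_*[\widetilde V_u+v^0,w^0]=[v_u,w_u].$$

**3. The bounds.** The operation $V\mapsto\widetilde V$ is local in $\xi$ and commutes with affine changes of $\xi$. Such changes also fix $v^0$ and $w^0$. Hence, for $k\le u\le k+1$, in a cube with centre $c$ and tile $P$,
$$v_u(z)=5^{-k}v^P\big(u-k,5^k(z-c)\big),\qquad w_u(z)=e^{-u}5^{-k}w^P\big(u-k,5^k(z-c)\big).$$
Here $v^P,w^P$ are smooth on $[0,1]\times Q$ and depend only on $P$. There are finitely many tiles, so (4.2) follows. ∎

### 4.3. The counterexample

*Proof of Theorem 1.2.* **1. The amount of contraction at each scale.** Let
$$m_j=\int_0^{4^{-j}}F^*,\qquad\ell_j=2^jm_j>0.$$
We have $\int_{4^{-k}}^1F^{**}\tau^{-1/2}d\tau\le2\sum_{j=1}^k\ell_j$. Since $\Theta(F)>0$, there is $c>0$ with $\sum_{j=1}^k\ell_j\ge4ck$ for all $k\ge1$. Define
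$$\mu_j:=2^j(m_j-m_{j+1})+cj\,\mathbf 1_{\{\ell_j\ge cj\}}.$$
We claim that
$$0\le\mu_j\le2\ell_j,\qquad\sum_{j=1}^k\mu_j\ge ck,\qquad\sum_{j\ge k}2^{-j}\mu_j\le5m_k.\tag{4.4}$$
The first bound is clear. The second is clear if $\ell_k\ge ck$. Otherwise,
$$\sum_{j=1}^{k-1}\mu_j\ge\sum_{j=1}^{k-1}\big(\ell_j-\tfrac12\ell_{j+1}\big)\ge\tfrac12\sum_{j=1}^k\ell_j-\ell_k\ge ck.$$
In the third bound, the first summands of the $\mu_j$ contribute $m_k$. If $i\ge k$ is the first index with $\ell_i\ge ci$, the second summands contribute at most $c\sum_{j\ge i}j2^{-j}\le4ci2^{-i}\le4m_i\le4m_k$. If there is no such index, they contribute nothing.

Fix $b\ge2$ with $b/(b+2)\ge\alpha$, and take $0\le\varphi\in C_c^\infty(1,2)$ with integral $1$. For $r>0$ set
$$u(r):=K\int_r^\infty\sum_{j\ge1}2^j\mu_j\,\varphi(2^j\sigma)\,d\sigma.$$
Then $u=0$ for $r\ge1$, and $u\ge Kck$ for $r\le2^{-k}$. For a large constant $K$, (4.4) gives
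$$e^{-u}\le Cr^{b+2},\qquad|u'|\le Cr^{-2},\qquad|u''|\le Cr^{-3}\qquad(0<r\le1).\tag{4.5}$$

**2. The fields.** Multiply the family $w_u$ of Proposition 4.1 by a constant, so that $\Phi_{w_0}^{2\pi}\ne\mathrm{Id}$. Write $x=(y,z,z')\in\mathbb R^2\times\mathbb R^6\times\mathbb R^{d-8}$, and let $(r,\theta)$ be polar coordinates for $y$. With $u=u(r)$, define for $y\ne0$
$$X=e_1+\partial_1u\,v_u(z)+\partial_1\theta\,w_u(z),\qquad Y=e_2+\partial_2u\,v_u(z)+\partial_2\theta\,w_u(z).$$
These fields are smooth and divergence free on $\{y\neq0\}$. There, by (4.1),
$$[X,Y]=(\partial_1u\,\partial_2\theta-\partial_2u\,\partial_1\theta)\big([v_u,w_u]-\partial_uw_u\big)=0.$$

For $r\ge1$, the fields and their gradients are bounded. For $r\le1$, (4.2) and (4.5) bound the $y$-derivatives by $Ce^{-u}r^{-4}\le C$, and the $z$-derivatives by $C(1+|u'|)$. Thus, for $r\le1$,
$$|X-e_1|+|Y-e_2|\le Cr^b,\qquad|DX|+|DY|\le C(1+|u'(r)|)\le Cr^{-2}.\tag{4.6}$$

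Set $X=e_1$ and $Y=e_2$ on $\{y=0\}$. Consider two points at a small distance $\delta$. If both have $r\le2\delta^{1/(b+2)}$, use the first bound in (4.6), and otherwise use the gradient bound. This shows that $X,Y\in C^{b/(b+2)}$, and hence $X,Y\in C^\alpha$.

**3. Integrability.** Let $S\subset B$ have measure $\tau\in(4^{-k-1},4^{-k}]$, with $k\ge0$. On $\{r\ge2^{-k}\}$, the first bound in (4.4) gives
$$|u'|\le CF^{**}(4^{-k})\le CF^{**}(\tau).$$
The third bound in (4.4) gives
$$\int_{B\cap\{r<2^{-k}\}}|u'|\,dx\le C_B\sum_{j>k}2^{-j}\mu_j\le C_Bm_{k+1}\le C_B\,\tau F^{**}(\tau).$$
Also $F^{**}(\tau)\ge F^{**}(1)>0$. Hence $\int_S(|DX|+|DY|)\le C_B\tau F^{**}(\tau)$, which is (1.5).

The fields are bounded and $\{y=0\}$ has codimension two. So $X,Y\in W^{1,1}_{loc}$, and they are divergence free on all of $\mathbb R^d$.

**4. The flows.** Start with $y$ near $(-2,-2)$ and take $t=s=4$. The two paths project onto the two halves of the boundary of a square that encloses the origin, and this boundary lies in $\{r>1\}$. There $u=0$, so $z$ follows the flow of $w_0$ for a time equal to the increment of $\theta$. The two increments differ by $2\pi$. The endpoints are therefore distinct whenever $\Phi_{w_0}^{2\pi}(z)\ne z$, which holds on a nonempty open set. ∎

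## 5. Commutation in the plane

*Proof of Theorem 1.4.* For divergence free planar fields,
$$[X,Y]=(\partial_2,-\partial_1)(X_1Y_2-X_2Y_1).$$
Hence $X_1Y_2-X_2Y_1$ is a constant $c$. We use the chain rule for $W^{1,1}_{loc}$ functions along a.e. trajectory, which follows from mollification and (1.1).

**1. The case $c\ne0$.** Replacing $Y$ by $-Y$ if needed, assume $c>0$. The rows of the matrix $(X|Y)^{-1}$ are curl free, so this matrix is the differential of a Lipschitz map $H$. This map satisfies
$$DH\,X=e_1,\qquad DH\,Y=e_2,\qquad\nabla H_2=c^{-1}(-X_2,X_1),\qquad\det DH=1/c.$$
Hence $H\circ\Phi_X^t=H+te_1$ and $H\circ\Phi_Y^s=H+se_2$. It suffices to show that $H$ is injective.

The map $H$ is quasiregular. By Stoilow's factorization [AIM, §5.5], it is an entire function composed with a quasiconformal homeomorphism of the plane. The inverse of that homeomorphism has polynomial growth, so the entire function is a polynomial. If $H$ is not injective, it therefore has a point $x_0$ of local degree at least $2$. All its local degrees are positive.

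By hypothesis, there are $\rho_n\to0$ with $\rho_n^{-1}\int_{B_{\rho_n}(x_0)}|DX|\to0$. By Poincaré's inequality, a subsequence of $X(x_0+\rho_n\,\cdot)$ converges in $L^1(B_1)$ to a constant $\xi$. We may also assume that
$$H_n:=\rho_n^{-1}\big(H(x_0+\rho_n\,\cdot)-H(x_0)\big)\to H_\infty\quad\text{uniformly on }\overline{B_1}.$$
In the limit, $DH_\infty\xi=e_1$ and $\nabla(H_\infty)_2=c^{-1}(-\xi_2,\xi_1)$. So $\xi\ne0$, and $H_\infty$ is injective on $\overline{B_1}$. Consequently $\deg(H_n,B_1,0)=\pm1$ for large $n$. This degree is at least $2$, a contradiction.

**2. The case $c=0$.** By (1.2), both $X\circ\Phi_X^t$ and $Y\circ\Phi_X^t$ solve the linear equation $\dot V=DX(\Phi_X^t)V$. The analogous statement holds along $\Phi_Y^s$. Hence, up to null sets, $\Omega=\{X\ne0\}$ is invariant under both flows, and $\Phi_X^t$ is the identity outside $\Omega$. On $\Omega$ we have $Y=\kappa X$, where the function $\kappa$ is invariant under $\Phi_X^t$.

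Define $\Psi^s(x)=\Phi_X^{s\kappa(x)}(x)$ on $\Omega$, and $\Psi^s=\Phi_Y^s$ elsewhere. Its trajectories are integral curves of $Y$. If $\kappa$ is replaced by $\lfloor n\kappa\rfloor/n$, the resulting maps preserve measure and commute with $\Phi_X^t$. They converge a.e. to $\Psi^s$. By Fatou's lemma $\Psi^s$ satisfies (1.1), and by Lusin's theorem it commutes with $\Phi_X^t$. The uniqueness of families of integral curves satisfying (1.1) [A] gives $\Psi^s=\Phi_Y^s$. ∎
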